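\documentclass[a4paper,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[linktocpage,colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\fl}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\ord}{ord}

\title{On the descending chain condition for stringy motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

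\begin{document}

\begin{abstract}
Carvajal-Rojas and Yasuda proved that the local stringy motives of log terminal surfaces of fixed index satisfy the descending chain condition, and they asked whether this remains true for klt threefold pairs. We show that it fails already for Gorenstein terminal threefolds, by computing the stringy motives of suspensions of Du Val singularities of type $D$. For a fixed compound Du Val type, the condition holds exactly in type $cA$. We also prove it for all klt surface pairs of fixed index with a finite group action.
\end{abstract}

\maketitle

\thispagestyle{empty}

\tableofcontents

\section*{Introduction}

The purpose of this note is to decide when local stringy motives satisfy the descending chain condition (DCC). Let $(X,\Delta)$ be a complex klt pair, and let $G$ be a finite group acting on it and fixing a point $x$. Batyrev's stringy invariant \cite{Ba} has an equivariant version $M_{\rm st}(X,\Delta)_x/G$, a motivic integral over the $G$-orbits of arcs through $x$, see \cite{CY}. Its Poincar\'e realization is a Laurent series in a root of $\LL^{-1}$, and such series are ordered lexicographically. We write $\sA^d_r$ for the ordered set of the series obtained when $\dim X=d$ and $r(K_X+\Delta)$ is Cartier.

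Carvajal-Rojas and Yasuda showed that these invariants descend along Galois quasi-\'etale covers, so that the finiteness of the local \'etale fundamental group of a klt singularity reduces to a DCC. They established the DCC for surfaces without boundary \cite[Proposition~4.6]{CY}, and asked whether $\sA^3_r$ satisfies it \cite[Question~4.7]{CY}.

We prove that the answer is negative for every $r$. Neither a boundary nor a group is needed. Let $k$ be even and let $Q\geq3$ be coprime to $k$. Consider the suspension by $Q$ points of the Du Val singularity $D_{k+1}$,
\[
X_{k,Q}:=\{u^2+yv^2+y^k+z^Q=0\}\subset\CC^4,
\]
which has a Gorenstein terminal singularity at the origin. Its local stringy motive turns out to be
\begin{equation}\label{eq:intro}
1+(\LL-1)\sum_{n\in\mathcal{E}_k,\ Q\nmid n}\LL^{-\fl{n/2k}-\fl{n/Q}},
\end{equation}
where $\mathcal{E}_k$ consists of the positive odd integers and the positive odd multiples of~$k$. The term $n=k$ moves to lower and lower degree as $k$ grows. In particular, the threefolds $X_{4,3},X_{10,3},X_{16,3},\dots$ give an infinite strictly descending chain. See Theorem~\ref{thm:formula} and Corollary~\ref{cor:chain}.

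Two further results locate the failure precisely. We extend the theorem of Carvajal-Rojas and Yasuda to complex surface pairs with boundary, and conclude that $\sA^d_r$ satisfies the DCC if and only if $d\leq2$ (Theorem~\ref{thm:dim}). Among Gorenstein terminal threefold singularities, the DCC holds for those of type $cA$, and it fails within each one of the types $cD_l$, $cE_6$, $cE_7$ and $cE_8$ (Theorem~\ref{thm:types}).

Here is the plan. Section~\ref{sec:settings} fixes the notation and recalls how stringy motives are computed. Section~\ref{sec:quadri} contains the computations behind the descending chains, and Section~\ref{sec:curves} the estimates on plane curves behind the positive results. In Section~\ref{sec:reduction} we pass from singular surfaces to smooth ones. Section~\ref{sec:main} collects the main theorems and their proofs, and Section~\ref{sec:comparison} relates them to the literature.

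\numberwithin{equation}{section}

\section{General settings and notations}\label{sec:settings}

We work over $\CC$, and $\NN$ is the set of positive integers.

\subsection{Ordered series}
\mbox{}

Let $\Lambda:=\bigcup_{r\in\NN}\ZZ((\LL^{-1/r}))$. The degree of a nonzero series is the largest exponent of $\LL$ occurring in it, and $\deg0=-\infty$. A series is positive if its leading coefficient is positive. This makes $\Lambda$ a totally ordered group. For a variety $V$ we denote by $[V]\in\ZZ[\LL^{1/2}]$ its virtual Poincar\'e polynomial, normalized by $[\CC]=\LL$. The sign convention for odd weights will play no role. For a rational number $a>0$ we set
\[
\phi(a):=\frac{\LL-1}{\LL^a-1}\in\Lambda,
\]
a series with leading term $\LL^{1-a}$. A subset of $\Lambda$ satisfies the DCC if it contains no infinite strictly decreasing sequence.

\begin{lemma}\label{lem:order}
\mbox{}
\begin{enumerate}
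\item If two subsets of $\Lambda$ satisfy the DCC, then so do their union and their sum.
\item If $M_j\leq M$ for all $j\in\NN$ and $\deg(M-M_j)\to-\infty$, then the sequence $(M_j)$ is not strictly decreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
A subset satisfies the DCC if and only if each sequence in it has a non-decreasing subsequence. This gives (1). If the sequence in (2) were strictly decreasing, then for $j\geq2$ we would have $M-M_j\geq M-M_2>0$, whence $\deg(M-M_j)\geq\deg(M-M_2)$.
\end{proof}

\subsection{Stringy motives}
\mbox{}

Let $(X,\Delta)$, $G$ and $x$ be as in the Introduction, with $\Delta$ effective. We write $M(X,\Delta,G)_x\in\Lambda$ for the Poincar\'e realization of $M_{\rm st}(X,\Delta)_x/G$, and $M(X)_x$ when $\Delta$ and $G$ are trivial. The motivic measure $\mu$ is normalized so that the arcs through a smooth point have measure $1$.

The change of variables formula \cite{DL1,CY} computes this series as follows. Take an equivariant log resolution $\pi:Y\to X$, with
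\[
K_Y+\sum_{i\in J}(1-a_i)E_i=\pi^*(K_X+\Delta),
\]
such that distinct components $E_i$ in the same $G$-orbit are disjoint. For $I\subset J$, let $E_I^\circ$ be the set of points of $\pi^{-1}(x)$ which lie on $E_i$ exactly for $i\in I$, and let $G_I$ be the stabilizer of $I$. Then
\begin{equation}\label{eq:res}
M(X,\Delta,G)_x=\sum_{I}\,[E_I^\circ/G_I]\prod_{i\in I}\phi(a_i),
\end{equation}
where $I$ runs over representatives of the $G$-orbits of subsets of $J$. The same formula makes sense for a non-effective boundary, as long as all $a_i$ are positive.

We will use \eqref{eq:res} in stages. If $Y\to X$ is any equivariant proper birational morphism with $Y$ smooth, and $B$ is the crepant pullback of $\Delta$, then $M(X,\Delta,G)_x$ is the sum of the contributions of the pieces of any $G$-stable stratification of the fiber over $x$. The contribution of a single orbit $Gy$ is $M(Y,B,G_y)_y$.

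Being an integral over the arcs through $x$, the series $M(X)_x$ depends only on the completed local ring. By \eqref{eq:res}, it does not change when $(X,x)$ is replaced with $(X\times\CC,(x,0))$.

\subsection{Compound Du Val singularities}
\mbox{}

A threefold hypersurface singularity is \emph{compound Du Val} (cDV) if some hyperplane section through the point, and hence a general one, is a Du Val singularity. It is of type $cA_l$, $cD_l$ ($l\geq4$) or $cE_l$ ($l=6,7,8$) according to the type of the general section. By Reid's theorem \cite[Theorem~1.1]{Re}, the Gorenstein terminal threefold singularities are exactly the isolated cDV singularities. Those of type $cA$ are analytically of the form $uv=g(x,y)$, where $g$ is a polynomial defining a reduced singular curve germ.

\subsection{Non-degenerate hypersurfaces}
\mbox{}

Let $F$ be a polynomial in four variables with $F(\zero)=0$. For $\bb\in\ZZ_{\geq0}^4$, let $\abs{\bb}$ be the sum of the coordinates of $\bb$, let $N(\bb)$ be the least $\bb$-weight of a monomial of $F$, and let $F_\bb$ be the sum of the terms of that weight. For any polynomial $H$ we denote by $V(H)$ its zero set in $(\CC^*)^4$. Recall that $F$ is \emph{non-degenerate} if no $F_\bb$ has a critical point on $V(F_\bb)$. This holds if the exponent vectors of $F$ are linearly independent, and also if $F$ has general coefficients. Whenever the sum converges, we put
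\[
\Sigma(F):=\sum_{\bb\in\NN^4}[V(F_\bb)]\,\LL^{N(\bb)-\abs{\bb}}.
\]
The next statement is a standard toric computation, compare \cite{DH,SV}.

\begin{lemma}\label{lem:toric}
If $F$ is non-degenerate and $X=\{F=0\}$ has an isolated canonical singularity at $\zero$, then $M(X)_\zero=\Sigma(F)$.
\end{lemma}

\begin{proof}
Choose a regular subdivision of the positive orthant on whose cones $N$ is linear. The strict transform $Y$ of $X$ under the associated toric modification is smooth and transversal to all orbits. By adjunction, the divisor cut out on $Y$ by the ray with primitive vector $\rho$ has log discrepancy $a_\rho=\abs{\rho}-N(\rho)$.

The orbits $O_\sigma$ lying over $\zero$ are those for which the relative interior $\mathring\sigma$ is contained in the open orthant. For $\bb\in\mathring\sigma$ we have $[V(F_\bb)]=(\LL-1)^{\dim\sigma}[Y\cap O_\sigma]$. If $Y\cap O_\sigma$ is nonempty, then $a_\rho>0$ for the rays of $\sigma$, and
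\[
\sum_{\bb\in\mathring\sigma\cap\NN^4}\LL^{N(\bb)-\abs{\bb}}=\prod_{\rho\in\sigma}\frac{1}{\LL^{a_\rho}-1}.
\]
Summing over $\sigma$ we recover \eqref{eq:res}.
\end{proof}

\section{Stringy motives for certain quadrinomials}\label{sec:quadri}

In this section we compute $\Sigma(F_k)$ for
\begin{equation}\label{eq:F}
F_k:=u^2+y^av^2+y^cz^Q+y^k.
\end{equation}
Here $c\geq0$, the integer $Q\geq3$ is odd, and either $a=1$ or $(a,c,Q)=(3,0,3)$. The exponent $k\in\NN$ is \emph{admissible}, by which we mean that $k$ is even and $\gcd(Q,k-c)=1$.

Write $\bb=(b_u,b_v,b_y,b_z)$. The minimum of the weights of the monomials is at most any of their weighted averages. Thus $N(\bb)\leq\frac12(2b_u)+\frac12(b_y+2b_v)$ if $a=1$, and $N(\bb)\leq\frac12(2b_u)+\frac14(3b_y+2b_v)+\frac14(3b_z)$ in the other case. In both cases $\abs{\bb}-N(\bb)\geq b_y/4$. Since also $N(\bb)\leq kb_y$, the function $\abs{\bb}-N(\bb)$ tends to infinity on $\NN^4$. Therefore $\Sigma(F_k)$ converges.

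Let $S$ be a subset of the four monomials of $F_k$, and let $V_S\subset(\CC^*)^4$ be the zero set of their sum, so that $V_\emptyset=(\CC^*)^4$. Define
\[
\lambda_S:=
\begin{cases}
(1+\LL)(1-\LL)^{-\abs{S}}&\text{if $S$ contains both $u^2$ and $y^k$},\\
(1-\LL)^{-\abs{S}}&\text{otherwise}.
\end{cases}
\]

\begin{lemma}\label{lem:classes}
We have $\LL\,[V_S]=(\LL-1)^4\bigl(1+(\LL-1)\lambda_S\bigr)$.
\end{lemma}

\begin{proof}
Consider the characters $U=uy^{-k/2}$, $W_1=v^2y^{a-k}$ and $W_2=y^{c-k}z^Q$. The $2\times2$ minors of the exponent matrix of $(W_1,W_2)$ in the variables $v,y,z$ are $2(c-k)$, $2Q$ and $(a-k)Q$. The first two have greatest common divisor $2$, and the last is odd. Hence $U,W_1,W_2$ are part of a system of coordinates on the torus, in which
\[
y^{-k}F_k=U^2+W_1+W_2+1.
\]
If $S\subset\{u^2,y^k\}$, then $[V_S]$ equals $(\LL-1)^4$, $0$ or $2(\LL-1)^3$ for $\abs{S}=0,1,2$ respectively, in agreement with the statement.

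Suppose that $S'$ is obtained from $S$ by adding one of the two other monomials. The equation of $V_{S'}$ determines the corresponding coordinate $W_i$, provided that the other terms have nonzero sum. So $[V_{S'}]=((\LL-1)^4-[V_S])/(\LL-1)$. If the statement holds for $S$, this gives $\LL[V_{S'}]=(\LL-1)^4(1-\lambda_S)$. Since $\lambda_{S'}=\lambda_S/(1-\LL)$, the statement holds for $S'$.
\end{proof}

The almost multiplicative shape of $\lambda_S$ allows us to sum over one variable at a time. Put $\theta(i)=1$ for $i>0$, $\theta(0)=(1-\LL)^{-1}$, and $\theta(i)=0$ for $i<0$. For $q\in\NN$ and $j\in\ZZ$, summing a geometric series gives
\begin{equation}\label{eq:psi}
\psi_q(j):=\sum_{b\in\NN}(\LL-1)\LL^{-b}\,\theta(qb-j)=
\begin{cases}
1&\text{if }j\leq0,\\
0&\text{if }j>0\text{ and }q\mid j,\\
\LL^{-\fl{j/q}}&\text{if }j>0\text{ and }q\nmid j.
\end{cases}
\end{equation}
In all cases $\deg\psi_q(j)\leq1-j/q$.

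\begin{prop}\label{prop:sum}
We have $\Sigma(F_k)=1+(\LL-1)\sum_{n,e\in\NN}R_{n,e}$, where
\[
R_{n,e}:=\LL^{n-1}\,\psi_2(n-ae)\,\psi_Q(n-ce)\cdot
\begin{cases}
(\LL-1)\LL^{-e}\,\psi_2(n)&\text{if }n<ke,\\
\LL^{1-e-n/2}&\text{if }n=ke,\\
0&\text{if }n>ke.
\end{cases}
\]
\end{prop}

\begin{proof}
Let $w(\bb):=(\LL-1)^4\LL^{-\abs{\bb}}$, so that $\sum_{\bb\in\NN^4}w(\bb)=1$. Let $S_n(\bb)$ be the set of monomials of $F_k$ of $\bb$-weight $n$. It is empty for $n<N(\bb)$, and $\lambda_\emptyset=1$. Lemma~\ref{lem:classes} and the identity $\LL^{N-1}=1+(\LL-1)\sum_{n=1}^{N-1}\LL^{n-1}$ yield
\[
[V((F_k)_\bb)]\,\LL^{N(\bb)-\abs{\bb}}=w(\bb)\Bigl(1+(\LL-1)\sum_{n=1}^{N(\bb)}\LL^{n-1}\lambda_{S_n(\bb)}\Bigr).
\]
Every summand on the right has degree at most $4+N(\bb)-\abs{\bb}$, so we may rearrange the sum over $\bb$ and $n$. It remains to identify $R_{n,e}$ with the sum of $\LL^{n-1}w(\bb)\lambda_{S_n(\bb)}$ over those $\bb$ with $b_y=e$ and $N(\bb)\geq n$.

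For $b_y=e$, consider the expression
\[
\theta(2b_v+ae-n)\,\theta(Qb_z+ce-n)\Bigl(\theta(2b_u-n)\,\theta(ke-n)+\frac{\LL\,\varepsilon}{(1-\LL)^2}\Bigr),
\]
where $\varepsilon=1$ if $2b_u=n=ke$ and $\varepsilon=0$ otherwise. It equals $\lambda_{S_n(\bb)}$ if $N(\bb)\geq n$, and it vanishes if $N(\bb)<n$. Multiply it by $w(\bb)$ and sum. The sums over $b_v$ and $b_z$ give $\psi_2(n-ae)\psi_Q(n-ce)$. The remaining factor is $(\LL-1)\LL^{-e}\psi_2(n)\theta(ke-n)$, plus $\LL^{1-e-n/2}$ when $n=ke$. Finally, $\psi_2(ke)=0$ because $k$ is even.
\end{proof}

\begin{cor}\label{cor:leading}
Fix $a$, $c$ and $Q$. If $k$ and $k'$ are admissible, $k$ is large enough and $k'\geq k+Q$, then $\Sigma(F_k)-\Sigma(F_{k'})$ has leading term $\LL^{(a+1)/2-\fl{(k-c)/Q}}$. In particular, it is positive.
\end{cor}

\begin{proof}
Set $\kappa:=\frac{k-c}{Q}+1-\frac a2$, and assume that $k>\max(a,c)$ and $\kappa>\frac52$. The terms $R_{n,e}$ with $n<ke$ are the same for $k$ and $k'$, so we only consider $n\geq ke$.

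Let $e=1$. One of the positive integers $n$ and $n-a$ is even, so $\psi_2(n)\psi_2(n-a)=0$. Only the term $n=k$ survives for $F_k$, and only $n=k'$ for $F_{k'}$. Their difference is
\[
\LL^{(a-1)/2}\bigl(\LL^{-\fl{(k-c)/Q}}-\LL^{-\fl{(k'-c)/Q}}\bigr).
\]
Its leading term is the first one, and has degree at least $\frac12-\kappa$.

Let $e\geq2$. For both polynomials,
\[
\deg R_{n,e}\leq(n-1)+\Bigl(1-\frac{n-ae}{2}\Bigr)+\Bigl(1-\frac{n-ce}{Q}\Bigr)+\Bigl(2-e-\frac n2\Bigr)\leq3-e\kappa.
\]
This is less than $\frac12-\kappa$, and the result follows.
\end{proof}

\section{Motivic integrals attached to plane curves}\label{sec:curves}

Let $C$ be a nonzero effective divisor germ at a point $p$ of a smooth surface $Z$, and let $G$ be a finite group acting on $(Z,C,p)$. We consider the infinitely near points $P$ of $p$ lying on strict transforms of $C$, and we keep the letter $C$ for these strict transforms. We denote by $m_P$ the multiplicity of $C$ at $P$, and by $E_P$ the exceptional curve obtained by blowing up $P$. The points of $C\cap E_P$ are the \emph{children} of $P$. The point $p$ has \emph{depth} $0$, and the children of a point of depth $i$ have depth $i+1$. Since $C\cdot E_P=m_P$, each point has at least one child, and the multiplicities of its children add up to at most $m_P$.

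A \emph{run} is a sequence $P_0,P_1,\dots$ of points of the same multiplicity, each being a child, necessarily the only one, of the preceding point. Let $\ell(P)\in\NN\cup\{\infty\}$ be the number of points in the longest run starting at $P$. We call $P$ \emph{straight} if it lies on exactly one exceptional curve $E$ and $(C\cdot E)_P=m_P$. This equality means that $E$ is not tangent to $C$, so that no child of $P$ lies on $E$.

In a run, $P_i$ is straight for $i\geq m_p$. Indeed, $(C\cdot E_{P_j})_{P_{j+1}}=m_{P_{j+1}}$, so $E_{P_j}$ does not contain $P_{j+2}$. An exceptional curve through $P_0$ meets $C$ there with multiplicity at most $m_p$. This number drops with each blow-up, so that curve does not contain $P_{m_p}$.

The \emph{diagram of depth $n$} of $(C,G)$ is the tree of points of depth at most $n$, together with their multiplicities, their partition into $G$-orbits, and the relation ``$P$ lies on the strict transform of $E_{P'}$''. Let $Z_n$ be the surface obtained by blowing up all the points of depth less than $n$.

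\begin{remark}\label{rem:diagram}
On $Z_n$, the curve $C$ meets the fiber over $p$ exactly at the points of depth $n$. The rest of the fiber is stratified by punctured rational curves and by double points. The diagram of depth $n$ determines the $G$-orbits of these strata, the number of orbits of punctures on each curve, and the coefficients of the exceptional curves in $K_{Z_n/Z}$ and in the total transform of $C$.
\end{remark}

\begin{lemma}\label{lem:compact}
Let $(Z_j,C_j,p_j,G_j)$ be a sequence of such germs with bounded multiplicity. After passing to a subsequence, there is an integer $n$ such that the diagrams of depth $n$ are all isomorphic, all points $P$ of depth $n$ are straight, and the least value of $\ell(P)$ on these points tends to infinity with $j$.
\end{lemma}

\begin{proof}
There are finitely many possible diagrams of each depth. By a diagonal argument, we may assume that the diagram of depth $i$ is the same for all $j\geq i$. Let $s_i$ be its number of points of depth $i$, and let $t_i$ be the sum of their multiplicities. Then $s_i\leq s_{i+1}\leq t_{i+1}\leq t_i$, so both sequences are constant from some index $n_0$ on. Hence, for $j\geq n_0$, the points of $C_j$ with depth between $n_0$ and $j$ form disjoint runs. Take $n=n_0+t_0$ and $j\geq n$. The points of depth $n$ are then straight, and satisfy $\ell(P)>j-n$.
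\end{proof}

\subsection{Boundaries of multiplicity less than one}
\mbox{}

Fix $r\in\NN$. Let $\sT_r$ be the set of series $M(Z,\frac1rC,G)_p$ with $m_p<r$. We include the value $1$, which corresponds to $C=0$.

\begin{lemma}\label{lem:degree}
Let $C$ have multiplicity $m<r$ at a point $P$ of a smooth surface $Z$. Let $B=\frac1rC+(1-a)E$, where $E$ is a smooth curve through $P$ and $a\geq1$. Every exceptional divisor over $P$ has log discrepancy at least $1+a-m/r$ with respect to $(Z,B)$. If a finite group $G$ acts on $(Z,B,P)$, then
\[
\deg M(Z,B,G)_P\leq1-a+\frac mr.
\]
\end{lemma}

\begin{proof}
Suppose first that $a=1$. Blowing up an infinitely near point $P'$ creates a curve of log discrepancy $2-m_{P'}/r+\sum(a_i-1)$, where $m_{P'}\leq m$ and the $a_i$ are the log discrepancies of the exceptional curves through $P'$. By induction, all these numbers are at least $2-m/r>1$. For general $a$, the term $(1-a)E$ raises each of them by at least $a-1$.

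Now apply \eqref{eq:res} to a resolution in which the fiber over $P$ is a divisor. A stratum contained in an exceptional curve of log discrepancy $a_i$ contributes a term of degree at most $2-a_i$.
\end{proof}

Assume that $m_p<r$. For a point $P$ of depth $n$, let $M_P$ be the contribution of its orbit in $Z_n$ to $M(Z,\frac1rC,G)_p$.

\begin{lemma}\label{lem:pair}
Let $P$ be straight, let $a$ be the log discrepancy with respect to $(Z,\frac1rC)$ of the exceptional curve $E$ through it, and let $b:=1-m_P/r$. The series $\phi(a)\phi(b)-M_P$ is zero if $\ell(P)=\infty$. Otherwise it is positive, of degree $2-a-(\ell(P)+1)b$.
\end{lemma}

\begin{proof}
We have $a>1$ by Lemma~\ref{lem:degree}. The curve $E_P$ has log discrepancy $a+b$. Let $P_1,\dots,P_s$ represent the $G_P$-orbits of children of $P$. None of them lies on $E$, so
\[
M_P=\phi(a+b)\bigl(\phi(a)+\LL-s\bigr)+\sum_{i=1}^sM_{P_i}.
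\]
Using the identity $\phi(a)\phi(b)=\phi(a+b)\bigl(\phi(a)+\LL-1+\phi(b)\bigr)$, we obtain
\begin{equation}\label{eq:step}
\phi(a)\phi(b)-M_P=\phi(a+b)\phi(b)+(s-1)\phi(a+b)-\sum_{i=1}^sM_{P_i}.
\end{equation}
The first term on the right is positive, of degree $1-(a+b)+m_P/r=2-a-2b$. If $\ell(P)=1$, then $m_{P_i}<m_P$ for all $i$, and the other terms have smaller degree by Lemma~\ref{lem:degree}.

If $\ell(P)>1$, then $s=1$, the point $P_1$ is straight, and \eqref{eq:step} says that the series in the statement is the same for $P$ and for $P_1$. For finite $\ell(P)$ we conclude by induction. If $\ell(P)=\infty$, iterating $i$ times and applying Lemma~\ref{lem:degree} shows that the series has degree at most $2-a-(i+1)b$ for every $i$. Hence it vanishes.
\end{proof}

\begin{prop}\label{prop:T}
The set $\sT_r$ satisfies the DCC.
\end{prop}

\begin{proof}
Suppose that $(M_j)$ is a strictly decreasing sequence in $\sT_r$. We may assume that the corresponding curves are nonzero and satisfy the conclusion of Lemma~\ref{lem:compact}. By Remark~\ref{rem:diagram}, we have $M_j=M'+\sum M_P$, where $M'$ does not depend on $j$ and $P$ runs over the orbits of depth $n$. The numbers $a$ and $b$ attached to each orbit do not depend on $j$ either. Put $M:=M'+\sum\phi(a)\phi(b)$. By Lemma~\ref{lem:pair}, $M_j\leq M$ and $\deg(M-M_j)\to-\infty$. This contradicts Lemma~\ref{lem:order}(2).
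\end{proof}

\subsection{The mean order of contact}
\mbox{}

We now take $G$ trivial and impose no bound on $m_p$. Writing $\mathcal{L}(Z)_p$ for the space of arcs through $p$, set
\[
\Phi(C):=\int_{\mathcal{L}(Z)_p}\ord C\,d\mu=\sum_{i\in\NN}i\,\mu(\ord C=i)\in\Lambda.
\]

\begin{prop}\label{prop:Phi}
The series $\Phi(C)$, for all plane curve germs $C$, satisfy the DCC.
\end{prop}

\begin{proof}
Suppose that $C$ has multiplicity $m$ at a point $P$, and let $E$ be a smooth curve through $P$. For $\nu\geq1$ consider the integral over the arcs through $P$
\[
J_P(\nu):=\int\ord C\cdot\LL^{(1-\nu)\ord E}\,d\mu.
\]
Outside a set of arcs whose measure has degree at most $-1$, we have $\ord C=m$ and $\ord E=1$. So $J_P(\nu)$ has leading term $m\LL^{1-\nu}$. Let $J(\nu)$ be the value of this integral when $C$ is replaced with a smooth curve transversal to $E$. It depends only on $\nu$, and has leading term $\LL^{1-\nu}$.

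In particular, the leading term of $\Phi(C)$ is the constant $m_p$, so the multiplicity is bounded along a decreasing sequence. Since $\Phi$ is additive in $C$, Lemma~\ref{lem:order}(1) reduces the statement to branches of bounded multiplicity.

Let $C$ be a branch and let $P$ be a straight point of multiplicity $m$, lying on the exceptional curve $E$. Blow up $P$ and let $P'$ be its child. The total transform of $C$ contains $E_P$ with coefficient $m$, and that of a smooth curve transversal to $E$ contains it with coefficient $1$. Neither strict transform meets that of $E$. The change of variables formula therefore gives
\[
mJ(\nu)-J_P(\nu)=mJ(\nu+1)-J_{P'}(\nu+1),
\]
where the last integral is taken with respect to $E_P$. If $\ell(P)=1$, the right-hand side has leading term $(m-m_{P'})\LL^{-\nu}$. By iteration, $mJ(\nu)-J_P(\nu)$ is positive of degree $1-\nu-\ell(P)$ if $\ell(P)$ is finite, and it is zero otherwise.

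Take now a sequence of branches as in the conclusion of Lemma~\ref{lem:compact}, and compute $\Phi(C_j)$ on the surfaces $(Z_j)_n$. By Remark~\ref{rem:diagram}, the exceptional part of the total transform contributes a series $\Phi'$ independent of $j$. The strict transform contributes $J_P(\nu)$, where $P$ is the point of depth $n$ and $\nu-1$ is the coefficient of $E$ in the relative canonical divisor. Here $m$ and $\nu$ are independent of $j$. Lemma~\ref{lem:order}(2), with $M=\Phi'+mJ(\nu)$, shows that $(\Phi(C_j))$ is not strictly decreasing.
\end{proof}

\section{Reduction of surface pairs to smooth germs}\label{sec:reduction}

Let $(X,\Delta)$ be a klt surface pair with $r(K_X+\Delta)$ Cartier, and let $G$ act on it fixing $x$. On the minimal resolution of $X$, the crepant pullback of $\Delta$ is effective. Blow up all the points over $x$ where it has multiplicity at least $1$, and repeat. The crepant boundary stays effective. The process stops, because a klt pair has only finitely many exceptional divisors of log discrepancy at most $1$ \cite[Proposition~2.36]{KM}.

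We obtain an equivariant morphism $\pi:Y\to X$ with $Y$ smooth. Its crepant boundary $B$ is effective, $rB$ is integral, and $B$ has multiplicity less than $1$ at each point of $\pi^{-1}(x)$. If this fiber is a point, then $M(X,\Delta,G)_x\in\sT_r$. Otherwise, since klt singularities are rational, the fiber is a tree of smooth rational curves $E_i$ with normal crossings. Their log discrepancies $a_i$ lie in $(0,1]\cap\frac1r\ZZ$. Let $h$ be the number of $G$-orbits of these curves.

Call a point of the fiber \emph{special} if it lies on two of the $E_i$ or on the strict transform $\tilde\Delta$ of $\Delta$. Let $s_i$ be the number of orbits of special points on $E_i$ under the stabilizer of $E_i$. Then
\begin{equation}\label{eq:surface}
M(X,\Delta,G)_x=\sum_{i}(\LL+1-s_i)\,\phi(a_i)+\sum_{y}M(Y,B,G_y)_y,
\end{equation}
where $i$ and $y$ run over representatives of the orbits of curves and of special points. The terms of the second sum belong to $\sT_r$.

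\begin{lemma}\label{lem:surface}
\mbox{}
\begin{enumerate}
\item The part of degree at least $1$ of \eqref{eq:surface} is $\sum_i\sum_{1\leq j\leq1/a_i}\LL^{2-ja_i}$.
\item There are at most $(2r+1)h$ orbits of special points, and $s_i\leq2(2r+1)h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The terms of the second sum in \eqref{eq:surface} have degree less than $1$, by Lemma~\ref{lem:degree} with $a=1$. Expanding $\phi(a_i)=(\LL-1)\sum_{j\geq1}\LL^{-ja_i}$ gives (1).

Since $(K_Y+B)\cdot E_i=0$, adjunction gives
\[
\tilde\Delta\cdot E_i\leq\bigl(B-(1-a_i)E_i\bigr)\cdot E_i=2+a_iE_i^2<2.
\]
Hence $\tilde\Delta$ meets $E_i$ in at most $2r$ points. The double points of the fiber are the edges of its dual tree. A group acting on a finite tree has no more orbits of edges than of vertices, as one sees by sending each edge to the orbit of an endpoint farthest from the center. This proves the first bound. The second follows because each special point lies on at most two of the curves.
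\end{proof}

\section{The descending chain condition for threefolds and surfaces}\label{sec:main}

We begin with the formula \eqref{eq:intro}. Recall that $\mathcal{E}_k$ is the set of $n\in\NN$ such that $n$ is odd or $n\equiv k\pmod{2k}$.

\begin{theorem}\label{thm:formula}
Let $k\geq2$ be even and let $Q\geq3$ be coprime to $k$. The threefold $X_{k,Q}=\{u^2+yv^2+y^k+z^Q=0\}$ has a Gorenstein terminal singularity at $\zero$, and
\[
M(X_{k,Q})_\zero=1+(\LL-1)\sum_{n\in\mathcal{E}_k,\ Q\nmid n}\LL^{-\fl{n/2k}-\fl{n/Q}}.
\]
\end{theorem}

\begin{proof}
The singularity is isolated, and the section $z=0$ is the Du Val singularity $D_{k+1}$, where $D_3=A_3$. So it is Gorenstein and terminal. The equation is non-degenerate, because its exponent vectors are linearly independent. We may thus apply Lemma~\ref{lem:toric} and Proposition~\ref{prop:sum}, with $(a,c)=(1,0)$. By \eqref{eq:psi}, it suffices to show that
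\[
\sum_{e\in\NN}R_{n,e}=
\begin{cases}
\psi_Q(n)\,\LL^{-\fl{n/2k}}&\text{if }n\in\mathcal{E}_k,\\
0&\text{otherwise}.
\end{cases}
\]

Let $n=2m+1$ be odd. Then $n\neq ke$ and $\psi_2(n)=\LL^{-m}$, so
\[
\sum_eR_{n,e}=\psi_Q(n)\,\LL^{m}\sum_{e>n/k}(\LL-1)\LL^{-e}\,\psi_2(n-e).
\]
In the last sum, the terms with $e\geq n$ add up to $\LL^{-2m}$. Those with $e<n$ and $e$ odd vanish. The remaining ones have $e=2i$ with $\fl{n/2k}<i\leq m$, and they add up to
\[
\sum_i(\LL-1)\LL^{-2i}\LL^{i-m}=\LL^{-m}\bigl(\LL^{-\fl{n/2k}}-\LL^{-m}\bigr).
\]
The total is $\LL^{-m-\fl{n/2k}}$, as required.

Let $n$ be even. Then $\psi_2(n)=0$, so $R_{n,e}$ vanishes unless $n=ke$. In that case $n-e>0$, and $\psi_2(n-e)$ vanishes unless $e$ is odd. For $n=ke$ with $e$ odd,
\[
R_{n,e}=\psi_Q(n)\,\LL^{n-1}\,\LL^{-(n-e-1)/2}\,\LL^{1-e-n/2}=\psi_Q(n)\,\LL^{-(e-1)/2},
\]
and $(e-1)/2=\fl{n/2k}$.
\end{proof}

\begin{cor}\label{cor:chain}
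Let $k$ and $k'$ be even and coprime to $Q\geq3$, with $k\geq Q$ and $k'\geq k+Q$. Then $M(X_{k,Q})_\zero-M(X_{k',Q})_\zero$ has leading term $\LL^{1-\fl{k/Q}}$. In particular,
\[
M(X_{4,3})_\zero>M(X_{10,3})_\zero>M(X_{16,3})_\zero>M(X_{22,3})_\zero>\cdots.
\]
\end{cor}

\begin{proof}
We have $k+Q\leq\min(2k,k')$. In the range $n<k+Q$, the two sums given by Theorem~\ref{thm:formula} therefore have the same terms, except for the term $\LL^{-\fl{k/Q}}$ with $n=k$, which occurs only in the first. All terms with $n\geq k+Q$ have smaller degree.
\end{proof}

\begin{remark}
The root system $D_{k+1}$ has Coxeter number $2k$, and its exponents are $1,3,\dots,2k-1$ and $k$. So $\mathcal{E}_k$ is the set of positive integers congruent to an exponent modulo the Coxeter number. The descent is caused by the exponent $k$, the one which corresponds to the Pfaffian.
\end{remark}

\begin{theorem}\label{thm:dim}
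Let $d,r\in\NN$. The set $\sA^d_r$ satisfies the DCC if and only if $d\leq2$.
\end{theorem}

\begin{proof}
For $d\geq3$, the germs $X_{k,3}\times\CC^{d-3}$ with $k=4,10,16,\dots$ give an infinite strictly descending chain in $\sA^d_1\subset\sA^d_r$. The set $\sA^1_r=\{\phi(i/r)\mid1\leq i\leq r\}$ is finite.

Suppose that $(M_j)$ is a strictly decreasing sequence in $\sA^2_r$. By Proposition~\ref{prop:T}, only finitely many of its terms lie in $\sT_r$, so we may assume that all of them have the form \eqref{eq:surface}. Their parts of degree at least $1$ form a non-increasing sequence. By Lemma~\ref{lem:surface}(1), these parts have non-negative integer coefficients and exponents in the finite set $[1,2)\cap\frac1r\ZZ$. Hence they are eventually constant. The sum of their coefficients is at least $h$, so $h$ is bounded along the sequence.

By Lemma~\ref{lem:surface}(2), the first sum in \eqref{eq:surface} then takes finitely many values, and the second consists of a bounded number of elements of $\sT_r$. This contradicts Proposition~\ref{prop:T} and Lemma~\ref{lem:order}(1).
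\end{proof}

\begin{theorem}\label{thm:types}
Consider the series $M(X)_x$ of the Gorenstein terminal threefold singularities $(X,x)$.
\begin{enumerate}
\item[(a)] Those of type $cA_l$, for all $l$ together, satisfy the DCC.
\item[(b)] For each one of the types $cD_l$ $(l\geq4)$, $cE_6$, $cE_7$ and $cE_8$, those of that type contain an infinite strictly descending chain.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $X=\{uv=g(x,y)\}$ and $C=\{g=0\}$. The projection $X\to\CC^3$ which forgets $v$ is birational, and $du\wedge dx\wedge dy/u$ generates the canonical sheaf of $X$. Up to sets of measure zero, the projection identifies the arcs of $X$ through $\zero$ with the arcs of $\CC^3$ through $\zero$ satisfying $1\leq\ord u<\ord g$. By the change of variables formula, applied to a resolution of $X$ mapping to $\CC^3$, the series $M(X)_\zero$ is the integral of $\LL^{\ord u}$ over this set. Each value of $\ord u$ contributes a factor $\LL-1$, so
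\[
M(X)_\zero=(\LL-1)\bigl(\Phi(C)-1\bigr).
\]
Multiplication by $\LL-1$ preserves the order, and Proposition~\ref{prop:Phi} applies.

(b) The singularities $X_{k,3}$ with $k\geq4$ are of type $cD_4$, since the cubic form $yv^2+(\alpha y+\beta v)^3$ has distinct roots for general $\alpha$ and $\beta$. For this type we use Corollary~\ref{cor:chain}. For the other types we take $F_k$ as in \eqref{eq:F} with $Q=3$, and we add a monomial $H$ according to the following table.
\[
\begin{array}{c|cccc}
\text{type}&cD_l\ (l\geq5)&cE_6&cE_7&cE_8\\\hline
(a,c)&(1,l-4)&(3,0)&(3,0)&(3,0)\\
H&z^{l-1}&v^4&zv^3&v^5
\end{array}
\]
Put $\tilde F_k:=F_k+\gamma H$, where $k$ runs over an arithmetic progression of large admissible integers with difference $6$.

A general linear combination of the five monomials takes this form after rescaling the variables. It is non-degenerate, and by Bertini's theorem its zero set is smooth away from the common zeros of the monomials. For $cE_6$ and $cE_8$ the only common zero is the origin. In the other cases the common zeros form the $v$-axis, along which $\partial_y\tilde F_k=v^2$ for $cD_l$ and $\partial_z\tilde F_k=\gamma v^3$ for $cE_7$. Each $k$ excludes finitely many values of $\gamma$, so we can fix $\gamma\in\CC^*$ such that every $\tilde F_k$ is non-degenerate and defines an isolated singularity.

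Let us check the type. In the first case, cut with a general hyperplane $z=\alpha y+\beta v+\delta u$, and give $(u,v,y)$ the weights $\bigl(\frac12,\frac{l-2}{2(l-1)},\frac1{l-1}\bigr)$. For $k\geq l$, the part of lowest weight is
\[
u^2+yv^2+(\alpha^3+\gamma\alpha^{l-1})y^{l-1},
\]
so the section is of type $D_l$. In the other cases, cut with $y=\alpha v+\beta z+\delta u$. Give $u$ and $z$ the weights $\frac12$ and $\frac13$, and give $v$ the weight $\frac14$, $\frac29$ or $\frac15$ respectively. For $k\geq6$, the parts of lowest weight are
\[
u^2+z^3+\gamma v^4,\qquad u^2+z^3+\gamma zv^3,\qquad u^2+z^3+(\gamma+\alpha^3)v^5,
\]
so the sections are of types $E_6$, $E_7$ and $E_8$.

By Lemma~\ref{lem:toric} and Corollary~\ref{cor:leading}, it remains to prove that, for $k'>k$ and $k$ large,
\[
\Sigma(\tilde F_k)-\Sigma(\tilde F_{k'})=\Sigma(F_k)-\Sigma(F_{k'}).
\]
We compare the terms indexed by each $\bb\in\NN^4$. If one of $u^2$, $y^av^2$, $y^cz^3$ has weight less than $kb_y$, then $y^k$ and $y^{k'}$ occur in none of the four initial forms, and $\bb$ contributes zero to both sides. Otherwise $2b_v\geq(k-a)b_y$ and $3b_z\geq(k-c)b_y$. For large $k$, both $b_v$ and $b_z$ then exceed $\max(a,c)\,b_y$. Now $H$ is the product of $v^2$ or $z^3$ with a non-constant monomial in $v$ and $z$, so its weight exceeds that of $y^av^2$ or that of $y^cz^3$. Thus $H$ does not affect the initial forms, and $\bb$ contributes equally to both sides.
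\end{proof}

\begin{example}
Write $M(X_{k,3})_\zero=1+(\LL-1)W_k$. The first members of the chain in Corollary~\ref{cor:chain} are given by
\begin{align*}
W_4&=1+2\LL^{-1}+\LL^{-2}+\LL^{-4}+\LL^{-5}+\cdots,\\
W_{10}&=1+\LL^{-1}+\LL^{-2}+2\LL^{-3}+\LL^{-4}+\LL^{-5}+\cdots,\\
W_{16}&=1+\LL^{-1}+\LL^{-2}+\LL^{-3}+\LL^{-4}+2\LL^{-5}+\cdots.
\end{align*}
Replacing $n$ with $n+2kQ$ multiplies a term of the sum in Theorem~\ref{thm:formula} by $\LL^{-2k-Q}$. This gives closed expressions, for instance
\[
W_4=\frac{1+2\LL^{-1}+\LL^{-2}+\LL^{-4}+\LL^{-5}+\LL^{-7}+2\LL^{-8}+\LL^{-9}}{1-\LL^{-11}}.
\]
\end{example}

\section{Comparison with previous work}\label{sec:comparison}

Chain conditions for stringy invariants were considered by Takahashi \cite{Ta} in connection with the minimal model program. The closest result to ours is \cite[Proposition~4.6]{CY}, which is the case $d=2$, $\Delta=0$ of Theorem~\ref{thm:dim} and holds in every characteristic. The idea of first stabilizing the terms of degree at least $1$, which we use in the proof of Theorem~\ref{thm:dim}, comes from there. In the presence of a boundary these terms do not bound the singularities of $\Delta$, and Proposition~\ref{prop:T} supplies the missing step.

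Stringy invariants of simple singularities in all dimensions were computed by Schepers \cite{Sc}, and those of Brieskorn singularities by Schepers and Veys \cite{SV}. The summation over order vectors in Lemma~\ref{lem:toric} is the method of \cite{DH,SV}. The factorization in Proposition~\ref{prop:sum} is an elementary form of the multiplicativity of motivic exponential integrals \cite{DL2}, with the $\lambda_S$ in the role of averaged exponential sums.

The setting of \cite{CY} allows positive characteristic, and our counterexample carries over to any algebraically closed field of odd characteristic. Choose $k$ and $Q$ prime to the characteristic. The equation of $X_{k,Q}$ is still non-degenerate with an isolated singularity, so the toric resolution of Lemma~\ref{lem:toric} is available. The log discrepancy $\abs{\rho}-N(\rho)$ is at least $\rho_z$, and it equals $\abs{\rho}$ if $\rho_z=0$, so the singularity is canonical. The computations leading to the formula of Theorem~\ref{thm:formula} and to Corollary~\ref{cor:chain} then apply without change.

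Finally, the application to fundamental groups only requires the DCC along towers of Galois quasi-\'etale covers of one fixed singularity. This restricted statement is \cite[Problem~14.2]{Ya}, and our examples do not contradict it. They show that in dimension at least three it cannot be deduced from a chain condition on all singularities of given dimension and index.

\end{document}
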